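\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\rho_{\rm t}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{A deterministic thermostat relaxing exponentially to target ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deterministic thermostats such as contact density dynamics preserve a prescribed distribution, but they generate it only if their flow is ergodic. We introduce hyperbolic density dynamics, a smooth autonomous system with four additional variables, and prove that it is ergodic for every smooth positive target, in any dimension and at arbitrarily weak coupling. In coordinates where the logarithm of the target has bounded derivatives, correlations decay exponentially, uniformly over square-integrable physical observables, if and only if the target satisfies a Poincar\'e inequality. The rate is at least a constant times the spectral gap of the overdamped Langevin diffusion, with no loss in the number of degrees of freedom. For every target there are coordinates in which the decay is exponential. We give them explicitly for the canonical ensembles of the harmonic, quartic and double-well oscillators.
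\end{abstract}

\maketitle

\section{Introduction}

Molecular dynamics replaces an ensemble average by the time average along one trajectory. Since Hamilton's equations conserve the energy, they must be modified to sample an ensemble other than the microcanonical one. A \emph{thermostat algorithm} does so by adding variables in such a way that the desired distribution is a marginal of an invariant measure. The Nos\'e--Hoover equations (NH) achieve this for the canonical ensemble~\cite{Hoover}. The density dynamics (DD) of Fukuda and Nakamura~\cite{FN} and the contact density dynamics (CDD) of Bravetti and Tapias~\cite{BT} achieve it for an arbitrary target.

Invariance does not imply that time averages converge to the target. This requires ergodicity, which in~\cite{BT} is an assumption supported by a simulation. Tapias, Bravetti and Sanders later gave extensive numerical evidence for the related logistic thermostat and raised the problem of a theoretical treatment~\cite{TBS}. The rigorous results are mostly negative: invariant tori prevent ergodicity at weak coupling, both for NH~\cite{LLM} and for a class of thermostats containing the logistic one~\cite{Butler}. The same difficulty affects deterministic samplers in statistics~\cite{NBW,XC}. Even an ergodic thermostat may converge too slowly to be useful, and mixing rates were the subject of the 2024 Snook Prize problem~\cite{Snook}. We know of no published smooth deterministic thermostat with a proven relaxation rate for general targets.

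Here we construct one, which we call \emph{hyperbolic density dynamics} (HDD). It generates every smooth positive target without any ergodic hypothesis, and it obeys an exponential bound of the kind known for stochastic thermostats. Compared with CDD, it uses four additional variables instead of one and does not come from a contact Hamiltonian.

Several ingredients have precedents. Chaotic maps have served as heat baths~\cite{KRN} and are known to produce diffusions in a scaling limit~\cite{GM}. Measure-preserving updates driven by an external sequence appear in~\cite{ME,XC}. Acting on one degree of freedom at a time follows Andersen~\cite{Andersen}, and acting on positions as well as momenta follows~\cite{KBB}. Our proof adapts the cancellation mechanism of Dolgopyat~\cite{Dolgopyat}, with averages along stable leaves as in Liverani~\cite{Liverani} and transversality as in Tsujii~\cite{Tsujii}. For decay of correlations in related partially hyperbolic maps, see~\cite{DL,CL,CF}. We combine this mechanism with a negative Sobolev norm estimate of the type used for kinetic Langevin equations~\cite{AAMN,CLW}. The combination is what allows a noncompact phase space and constants that do not depend on the dimension.

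We proceed in three steps. First we write the equations of motion and their invariant measure, for targets whose logarithm has bounded derivatives. Then we prove relaxation to this measure (Theorem~\ref{main}). Finally we remove the restriction on the target by a change of coordinates (Theorem~\ref{all}). Afterwards we treat the usual test systems analytically.

Throughout, $\Gamma=\R^{2n}$ is the physical phase space, with points $x=(q,p)$. A \emph{target} is a smooth positive probability density $\rt={\rm e}^{-\Theta}$ on $\Gamma$, and $\dd\mu=\rt\,\dd x$. We write $D$ and $\nabla$ for derivatives in $x$, and $|\cdot|$ for the Euclidean norm and the induced norms of multilinear maps. A vector field $W$ acts on functions by $WG=W\cdot\nabla G$, and it \emph{preserves} $\mu$ if ${\rm div}(\rt W)=0$.

\section{Nos\'e--Hoover and contact density dynamics}

\subsection{Nos\'e--Hoover}

For a Hamiltonian $H$, an inverse temperature $\beta$ and a thermostat mass $Q$, the NH equations are
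\begin{equation}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH-Sp,\qquad Q\dot S=p\cdot\partial_pH-n/\beta .
\end{equation}
They preserve the density ${\rm e}^{-\beta(H+QS^2/2)}$, whose marginal on $\Gamma$ is canonical. For the harmonic oscillator and large $Q$ the flow is not ergodic~\cite{LLM}.

\subsection{Contact density dynamics}

Given a target and a positive density $f(S)$, CDD is the flow
\begin{equation}
\dot q=\partial_ph,\qquad \dot p=-\partial_qh+p\,\partial_Sh,\qquad \dot S=h-p\cdot\partial_ph,
\qquad h=(\rt f)^{-1/(n+1)} .
\end{equation}
It preserves the density $\rt f$~\cite{BT}. Here too ergodicity cannot hold in general, for a reason familiar from NH~\cite{Tuckerman}. Let $n\ge2$, and suppose that $\rt$ is invariant under simultaneous rotations of $(q_1,q_2)$ and $(p_1,p_2)$. Then $\Lambda=q_1p_2-q_2p_1$ satisfies $\dot\Lambda=\Lambda\,\partial_Sh$, so its sign never changes. Hence no trajectory samples such a target, whatever $f$ is. An unconditional result requires different equations.

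\section{Hyperbolic density dynamics}

\subsection{Step 1: The equations of motion and their invariant distribution}

Until Step 3 we assume that
\begin{equation}\label{hyp}
|\partial_j\Theta|\le1\quad(1\le j\le 2n),\qquad |D^2\Theta|\le1,\qquad |D^3\Theta|\le1 .
\end{equation}
We also fix a smooth \emph{drift} $X_0$ that preserves $\mu$ and satisfies
\begin{equation}\label{drift}
|X_0|\le\sqrt{2n},\qquad |DX_0|\le1,\qquad |D^2X_0|\le1 .
\end{equation}
Both $X_0=0$ and the Hamiltonian field $X_0=(\partial_p\Theta,-\partial_q\Theta)$ are allowed.

\emph{The coupling fields.} Let $x_{j'}$ be the coordinate conjugate to $x_j$. For each pair $a=(j,\psi)$, with $1\le j\le2n$ and $\psi\in\{\sin,\cos\}$, put
\begin{equation}\label{Xa}
X_a=\psi'(x_{j'})\,\partial_j+\psi(x_{j'})\left(\partial_j\Theta\,\partial_{j'}-\partial_{j'}\Theta\,\partial_j\right).
\end{equation}
We number these fields from $1$ to $r=4n$. Each moves a single degree of freedom. Each preserves $\mu$, because $\rt X_a=\partial_{j'}(\rt\psi)\,\partial_j-\partial_j(\rt\psi)\,\partial_{j'}$. Together they span all directions:
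\begin{equation}\label{span}
\sum_{\psi}\psi'(x_{j'})\,X_{(j,\psi)}=\partial_j .
\end{equation}
Let $\phi(t)$ be the multiple of $\exp(-1/\sin^2\pi t)$ with $\int_0^1\phi=1$. It is smooth and $1$-periodic, and it vanishes to infinite order at the integers. Therefore
\begin{equation}
V_\zeta=\phi(\zeta)X_a\qquad\text{for } a-1\le\zeta\le a
\end{equation}
depends smoothly on $\zeta\in\R/r\mathbb Z$. We write $V'_\zeta=\partial_\zeta V_\zeta$.

\emph{The bath.} Let $\T^3=(\R/r\mathbb Z)^3$, with normalized volume $\dd z$. For an integer $N\ge2$ define
\begin{equation}
A(z_0,z_1,z_2)=(z_1,\,z_2,\,z_0+N^2z_1).
\end{equation}
This automorphism has determinant $1$ and characteristic polynomial $t^3-N^2t-1$. Sign changes locate a root $\lambda\in(N,N+1)$ and a root $\kappa\in(-2/N^2,0)$. The third root is $-\lambda-\kappa<-1$. Thus $A$ is hyperbolic, hence mixing, and
\begin{equation}\label{bunch}
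|\lambda\kappa|\le3/N .
\end{equation}
This inequality is impossible on a two-torus, and it is the reason for using three angles. The corresponding eigenvectors are $u=(1,\lambda,\lambda^2)$ and $s=(1,\kappa,\kappa^2)$, and we write $\partial_u=u\cdot\partial_z$. For every $i\ge0$ let $z_i$ be the first coordinate of $A^iz$. Then
\begin{equation}\label{shift}
(z+tu+\sigma s)_i=z_i+t\lambda^i+\sigma\kappa^i .
\end{equation}
The bath $\mathcal B$ is the closed four-manifold obtained from $\T^3\times[0,1]$ by identifying $(z,1)$ with $(Az,0)$. We call its last coordinate $\tau$.

\emph{The flow.} On the extended phase space $\tilde\Gamma=\Gamma\times\mathcal B$, the HDD equations are
\begin{equation}\label{HDD}
\dot x=X_0(x)+\eps\,\Omega\,\phi(\tau)\,V_{z_0}(x),\qquad \dot z=0,\qquad \dot\tau=\Omega .
\end{equation}
The system thus receives $\Omega$ smooth pulses per unit time, of strength $\eps$, and the number $z_i$ selects the $i$th pulse. The vector field is smooth across the identification, because $\phi$ vanishes to infinite order there. It is bounded, so the flow is complete. The coupling depends on the target only through $\nabla\Theta$, so the partition function is not needed.

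The bath motion preserves volume, and for each state of the bath the field acting on $x$ preserves $\mu$. Hence
\begin{equation}
\dd\nu=\rt(x)\,\dd x\,\dd z\,\dd\tau
\end{equation}
is an invariant probability measure, and its marginal on $\Gamma$ is exactly the target.

\subsection{Step 2: Relaxation to the invariant distribution}

For real $f,g\in L^2(\mu)$, let $\Cov_t(f,g)$ be the covariance of $f(x(0))$ and $g(x(t))$ under $\nu$. We say that $\mu$ satisfies a Poincar\'e inequality with constant $m\in(0,1]$ if
\begin{equation}\label{PI}
m\Var f\le\int|\nabla f|^2\,\dd\mu\qquad\text{for all }f\in C_c^\infty(\Gamma).
\end{equation}
Equivalently, the overdamped Langevin diffusion for $\mu$ has spectral gap at least $m$.

\begin{theorem}\label{main}
There are absolute constants $K,C,c>0$ with the following property. Assume \eqref{hyp} and \eqref{drift}, and let
\begin{equation}\label{par}
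0<\eps\le1,\qquad \Omega\ge Kn,\qquad N\ge Kn^{3/2}.
\end{equation}

(a) The flow \eqref{HDD} is ergodic with respect to $\nu$. Thus, for each $f\in L^1(\mu)$ and Lebesgue almost every initial condition, the time average of $f$ converges to $\int f\,\dd\mu$. Moreover $\Cov_t(f,g)\to0$ as $t\to\infty$, for all $f,g\in L^2(\mu)$.

(b) If \eqref{PI} holds, then for all $f,g\in L^2(\mu)$ and $t\ge0$,
\begin{equation}\label{rate}
|\Cov_t(f,g)|\le C\,{\rm e}^{-\gamma t}\sqrt{\Var f\,\Var g},\qquad \gamma=c\,\eps^2m\,\frac{\Omega}{n}.
\end{equation}

(c) Conversely, if a bound of the form \eqref{rate} holds for all $f,g$ with some $C,\gamma>0$, then $\mu$ satisfies a Poincar\'e inequality.
\end{theorem}

The conditions \eqref{par} do not involve $m$. For $\Omega=Kn$, each degree of freedom receives on average $K$ pulses per unit time, and $\gamma=cK\eps^2m$ has no further dependence on $n$. Integrating \eqref{rate} bounds the error of a run of length $T$:
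\begin{equation}\label{mse}
\int\Big|\frac1T\int_0^Tf(x(t))\,\dd t-\int f\,\dd\mu\Big|^2\dd\nu\le\frac{2C}{\gamma T}\Var f .
\end{equation}

The idea of the proof is as follows. The flow conserves the $L^2$ norm of a density. However, a correlation does not change if we average the density over initial conditions that lead to the same final value of $x$. We do this once per pulse and show that each average lowers a suitable norm. Lemmas~\ref{pulse} and~\ref{hol} construct the average, and Lemmas~\ref{norms} and~\ref{H} estimate the decrease.

In this step $C$ and $c$ denote positive absolute constants that may change from line to line. They do not depend on $K$, which is taken larger than finitely many of them.

\subsubsection{Trajectories with the same endpoint}

For $0\le\tau\le1$, let $\Phi^\tau_\zeta$ be the solution map from $0$ to $\tau$ of
\[
\frac{\dd x}{\dd\tau}=Z(x,\tau,\zeta):=\Omega^{-1}X_0(x)+\eps\phi(\tau)V_\zeta(x).
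\]
It preserves $\mu$. Put $\Phi_\zeta=\Phi^1_\zeta$ and $Y_\zeta=(\partial_\zeta\Phi_\zeta)\circ\Phi_\zeta^{-1}$.

\begin{lemma}\label{pulse}
If $\Phi$ is $\Phi^\tau_\zeta$ or its inverse, then
\[
|D\Phi|+|D^2\Phi|\le C,\qquad |\partial_\zeta\Phi|+|\partial_\zeta D\Phi|+|\partial_\zeta^2\Phi|\le C\eps .
\]
Moreover $|Y_\zeta-\eps V'_\zeta|\le C\eps\sqrt n/\Omega$.
\end{lemma}

\begin{proof}
Each $X_a$ has two nonzero components, so \eqref{hyp} gives $|X_a|+|DX_a|+|D^2X_a|\le C$. Hence $|DZ|+|D^2Z|\le C$ and $|\partial_\zeta Z|+|\partial_\zeta DZ|+|\partial^2_\zeta Z|\le C\eps$. Gronwall's inequality for the first and second variational equations, run forward or backward, gives the first claim.

Along a solution put $y(\tau)=\partial_\zeta x(\tau)-\eps\big(\int_0^\tau\phi\big)V'_\zeta(x(\tau))$, so that $y(0)=0$. The fields $V_\zeta$ and $V'_\zeta$ commute, being constant multiples of the same $X_a$. Therefore
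\[
\frac{\dd y}{\dd\tau}=DZ\,y+\frac{\eps}{\Omega}\Big(\int_0^\tau\phi\Big)\big(DX_0\,V'_\zeta-DV'_\zeta\,X_0\big).
\]
By \eqref{drift} the last term is at most $C\eps\sqrt n/\Omega$. Gronwall's inequality gives the same bound for $y(1)$.
\end{proof}

If the bath starts at $(z,0)$, the physical evolution over $\ell$ pulses and a fraction $\tau$ of the next one is
\[
P_z^{\ell,\tau}=\Phi^\tau_{z_\ell}\circ\Phi_{z_{\ell-1}}\circ\dots\circ\Phi_{z_0}.
\]
For $\ell\ge1$ and $0\le\sigma\le r$ define the $\mu$-preserving diffeomorphism
\begin{equation}\label{B}
B_{\sigma,z}=\big(P^{\ell,\tau}_{z+\sigma s}\big)^{-1}\circ P^{\ell-1,\tau}_{Az}.
\end{equation}
Put $\eta=r/N+\sqrt n/\Omega$. By \eqref{par},
\begin{equation}\label{eta}
\sqrt r\,\eta\le10/K .
\end{equation}

\begin{lemma}\label{hol}
Uniformly in $\ell,\tau,\sigma,z$, we have $|D(B_{\sigma,z}^{-1})|\le C$. The field $W_{\sigma,z}=(DB_{\sigma,z})^{-1}\partial_uB_{\sigma,z}$ preserves $\mu$ and satisfies
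\begin{equation}\label{W}
|W_{\sigma,z}+\eps V'_{z_0+\sigma}|\le C\eps\eta .
\end{equation}
\end{lemma}

\begin{proof}
Set $R_{\ell+1}={\rm id}$ and
\[
R_i=\Phi^{-1}_{z_i+\sigma\kappa^i}\circ R_{i+1}\circ\Phi_{z_i}\qquad(1\le i\le\ell),
\]
with $\Phi^\tau$ in place of $\Phi$ when $i=\ell$. By \eqref{shift}, $\Phi_{z_0+\sigma}\circ B_{\sigma,z}=R_1$. Let
\[
d_i=\sup|R_i-{\rm id}|+\sup|DR_i-I|,\qquad d_i'=\sup|\partial_uR_i| .
\]
Fix $i$ and $x$, and abbreviate $\zeta=z_i$, $\hat\zeta=z_i+\sigma\kappa^i$, $y=\Phi_\zeta(x)$ and $\hat y=R_{i+1}(y)$. Then
\begin{align*}
R_i(x)-x&=\Phi^{-1}_{\hat\zeta}(\hat y)-\Phi^{-1}_\zeta(y),\\
DR_i(x)-I&=\big[D\Phi^{-1}_{\hat\zeta}(\hat y)\,DR_{i+1}(y)-D\Phi^{-1}_\zeta(y)\big]D\Phi_\zeta(x).
\end{align*}
Lemma~\ref{pulse} gives $d_i\le C(d_{i+1}+r|\kappa|^i)$. For large $K$ we have $C|\kappa|\le1/2$, and downward induction yields $d_i\le2Cr|\kappa|^i$.

Next, the chain rule and \eqref{shift} give
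\[
\partial_uR_i(x)=D\Phi^{-1}_{\hat\zeta}(\hat y)\,(\partial_uR_{i+1})(y)
+\lambda^i\big[(\partial_\zeta\Phi^{-1})_{\hat\zeta}(\hat y)+D\Phi^{-1}_{\hat\zeta}(\hat y)\,DR_{i+1}(y)\,\partial_\zeta\Phi_\zeta(x)\big].
\]
Differentiating $\Phi_\zeta^{-1}\circ\Phi_\zeta={\rm id}$ shows that the bracket vanishes when $(\hat\zeta,\hat y,DR_{i+1})$ is replaced by $(\zeta,y,I)$. By Lemma~\ref{pulse} the bracket is therefore at most $C\eps(d_{i+1}+r|\kappa|^i)$. Hence $d'_i\le C(d'_{i+1}+\eps r|\lambda\kappa|^i)$. By \eqref{bunch} the same induction applies, and we obtain
\[
d_1\le Cr/N^2\le1/2,\qquad d'_1\le C\eps r/N .
\]
In particular $|(DR_1)^{-1}|\le2$, which bounds $D(B_{\sigma,z}^{-1})$. Differentiating $\Phi_{z_0+\sigma}\circ B_{\sigma,z}=R_1$ gives
\[
W_{\sigma,z}=(DR_1)^{-1}\big(\partial_uR_1-Y_{z_0+\sigma}\circ R_1\big).
\]
Now \eqref{W} follows from Lemma~\ref{pulse} and the bounds on $d_1$ and $d_1'$. Finally, $W_{\sigma,z}$ preserves $\mu$ because it is the derivative at $t=0$ of the $\mu$-preserving maps $B_{\sigma,z}^{-1}\circ B_{\sigma,z+tu}$.
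\end{proof}

\subsubsection{Norms}

We now allow complex functions. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\mu)$. Let $\|G\|_1^2=\|G\|^2+\|\nabla G\|^2$ define the space $H^1$, and let $\|\cdot\|_{-1}$ be the dual norm.

We use the following standard facts about $L=-\Delta+\nabla\Theta\cdot\nabla$~\cite[Ch.~3]{BGL}. It is nonnegative and essentially self-adjoint on $C_c^\infty$, which is dense in $H^1$. Its resolvent $(1+L)^{-1}$ preserves means and does not increase the supremum norm. On $C_c^\infty$ one has Bochner's identity $\sum_{i,j}\|\partial_i\partial_jv\|^2=\|Lv\|^2-\langle D^2\Theta\,\nabla v,\nabla v\rangle$. By \eqref{hyp} and closure, it gives
\begin{equation}\label{Bochner}
\sum_{i,j}\|\partial_i\partial_jv\|^2\le\|Lv\|^2+\|\nabla v\|^2
\end{equation}
on the whole domain of $L$.

For $G\in L^2(\mu)$ put $v=(1+L)^{-1}G$, so that $\|G\|_{-1}=\|v\|_1$. Define
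\begin{equation}\label{semi}
[G]^2=\langle G,Lv\rangle=\|\nabla v\|^2+\|Lv\|^2\le\|G\|^2,\qquad
T_{(j,\psi)}G=\psi'(x_{j'})\,\partial_jv .
\end{equation}

\begin{lemma}\label{norms}
For $G\in L^2(\mu)$,
\begin{equation}\label{T}
\sum_a\|T_aG\|^2\le\|G\|_{-1}^2,\qquad \sum_a\|T_aG\|_1^2\le3[G]^2 .
\end{equation}
If $G\in H^1$ and $W$ is a smooth bounded field preserving $\mu$, then
\begin{equation}\label{XT}
\sum_a\langle X_aG,T_aG\rangle=[G]^2,\qquad \|WG\|_{-1}\le\sup|W|\;[G].
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_\psi\psi'^2=\sum_\psi\psi''^2=1$ and $\sum_\psi\psi'\psi''=0$. Hence
\[
\sum_a\|T_aG\|^2=\|\nabla v\|^2,\qquad \sum_a\|\nabla T_aG\|^2=\sum_{i,j}\|\partial_i\partial_jv\|^2+\|\nabla v\|^2 ,
\]
and \eqref{T} follows from \eqref{Bochner}. By \eqref{span}, the sum in \eqref{XT} equals $\langle\nabla G,\nabla v\rangle=[G]^2$. Finally, $W$ is antisymmetric and $G=v+Lv$. For $\varphi\in C_c^\infty$ this gives
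\[
|\langle WG,\varphi\rangle|=|\langle Wv,\varphi\rangle-\langle Lv,W\varphi\rangle|\le\sup|W|\;[G]\,\|\varphi\|_1 .\qedhere
\]
\end{proof}

Two lower bounds for $[G]$ will be needed, both for $G$ of mean zero. Under \eqref{PI}, the spectral theorem gives
\begin{equation}\label{gap}
[G]^2\ge\frac{m}{1+m}\|G\|^2\ge\frac m2\|G\|^2 .
\end{equation}
Without \eqref{PI}, every ball $\mathcal D\subset\Gamma$ has a constant $C_{\mathcal D}$, depending also on $\mu$, such that
\begin{equation}\label{weak}
\|G\|\le C_{\mathcal D}[G]+2\mu(\Gamma\setminus\mathcal D)^{1/2}\sup|G| .
\end{equation}
This is a weak Poincar\'e inequality in the spirit of~\cite{RW}. To prove it, let $v_{\mathcal D}$ be the average of $v$ over $\mathcal D$. Since $v$ has mean zero, $\|G\|\le\|Lv\|+\|v-v_{\mathcal D}\|$. On $\mathcal D$ use the Poincar\'e inequality of the ball, where $\rt$ is bounded above and below. Outside $\mathcal D$ use $|v-v_{\mathcal D}|\le2\sup|G|$.

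\subsubsection{A decreasing functional}

For functions of $(x,z)$, the inner product and the squares of all the above norms are from now on also integrated over $z\in\T^3$. Let $C^1_b$ be the space of $C^1$ functions on $\Gamma\times\T^3$ that are bounded together with their first derivatives. On this space define
\begin{equation}
\mathcal N(G)=\|G\|^2+\|\partial_uG\|_{-1}^2 .
\end{equation}
Let $\E$ denote the uniform average over $\sigma\in[0,r]$. Given $\ell\ge1$, $\tau\in[0,1]$ and $\omega\in\R$, put
\begin{equation}\label{plus}
G_\sigma(x,z)={\rm e}^{i\omega\sigma}G(B_{\sigma,z}x,\,z+\sigma s),\qquad M=\E\,G_\sigma,\qquad G^+(x,Az)=M(x,z).
\end{equation}
The map $G\mapsto G^+$ sends $C_b^1$ to itself and increases neither $\|G\|$ nor $\sup|G|$. We call $G$ \emph{centered} if $\int G(x,z)\,\dd\mu(x)=0$ for every $z$. If $G$ is centered, so is $G^+$.

\begin{lemma}\label{H}
For all $G\in C_b^1$ and all $\ell,\tau,\omega$,
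\begin{equation}\label{Hthm}
\mathcal N(G^+)+\frac{c\,\eps^2}{n}\Big([G^+]^2+\|\partial_uG^+\|_{-1}^2\Big)\le\mathcal N(G).
\end{equation}
\end{lemma}

\begin{proof}
The substitution in \eqref{plus} preserves $\dd\mu\,\dd z$, so $\|G_\sigma\|=\|G\|$. Define $b,\delta\ge0$ by
\begin{equation}\label{delta}
b=[M]=[G^+],\qquad \delta^2=\E\|G_\sigma-M\|^2+\|\partial_uG\|_{-1}^2=\mathcal N(G)-\|G^+\|^2 .
\end{equation}
We will bound $b$ and $\|\partial_uG^+\|_{-1}$ in terms of $\delta$.

Write $\zeta=z_0+\sigma$ and $W=W_{\sigma,z}$. The chain rule gives $\partial_u(G_\sigma)=(\partial_uG)_\sigma+WG_\sigma$, that is,
\begin{equation}\label{key}
\partial_u(G_\sigma)=-\eps V'_\zeta M+E_\sigma,\qquad
E_\sigma=(\partial_uG)_\sigma+W(G_\sigma-M)+(W+\eps V'_\zeta)M .
\end{equation}
By Lemma~\ref{hol}, composition with $B_{\sigma,z}^{-1}$ has norm at most $C$ on $H^1$. By duality, $\|(\partial_uG)_\sigma\|_{-1}\le C\|\partial_uG\|_{-1}$. The other two terms of $E_\sigma$ are bounded by \eqref{XT} and \eqref{W}. Thus
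\begin{equation}\label{e}
e:=\big(\E\|E_\sigma\|_{-1}^2\big)^{1/2}\le C(\delta+\eps\eta b).
\end{equation}
For fixed $z$ the variable $\zeta$ is uniform on $\R/r\mathbb Z$, so $\E V'_\zeta=0$. Averaging \eqref{key} gives
\begin{equation}\label{duM}
\|\partial_uM\|_{-1}\le e .
\end{equation}

We test \eqref{key} against
\[
\varphi_\sigma(\cdot,z)=\phi'(\zeta)\,T_aM(\cdot,z),\qquad\text{where } a-1\le\zeta\le a \pmod r .
\]
This is a $C^1$ function of $z$ with values in $L^2(\mu)$, because $\phi'$ vanishes to infinite order where $a$ changes. Its derivative is $\partial_u\varphi_\sigma=\phi''(\zeta)T_aM+\phi'(\zeta)T_a\partial_uM$. Since $\phi'$ and $\phi''$ have mean zero on each unit interval, $\E\,\partial_u\varphi_\sigma=0$. Each value of $a$ has weight $1/r$ in the average. Hence Lemma~\ref{norms} and \eqref{duM} give, with $c_\phi=\int_0^1\phi'^2>0$,
\[
\E\langle V'_\zeta M,\varphi_\sigma\rangle=\frac{c_\phi}{r}\,b^2,\qquad
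\E\|\varphi_\sigma\|_1^2\le\frac Cr\,b^2,\qquad
\E\|\partial_u\varphi_\sigma\|^2\le\frac Cr\,(b^2+e^2).
\]
Integrating by parts along $u$ on $\T^3$ and using the Cauchy--Schwarz inequality, we find
\[
\frac{c_\phi}{r}\,\eps b^2=\E\langle E_\sigma,\varphi_\sigma\rangle+\E\langle G_\sigma-M,\partial_u\varphi_\sigma\rangle
\le\frac{C}{\sqrt r}\,(eb+\delta b+\delta e).
\]
Inserting \eqref{e} yields
\[
\eps b^2\le C\sqrt r\,(\delta b+\delta^2)+C\sqrt r\,\eta\,\eps b^2 .
\]
By \eqref{eta}, for large $K$ the last term is at most $\eps b^2/2$. Considering separately the cases $b\le\delta$ and $b>\delta$, we conclude that
\begin{equation}\label{b}
\eps b\le C\sqrt r\,\delta .
\end{equation}
Then \eqref{e} and \eqref{eta} give $e\le C\delta$. Since $Au=\lambda u$, for large $K$ we have
\begin{equation}\label{duG}
\|\partial_uG^+\|_{-1}=\lambda^{-1}\|\partial_uM\|_{-1}\le C\delta/N\le\delta/2 .
\end{equation}
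By \eqref{delta}, $\mathcal N(G)-\mathcal N(G^+)\ge3\delta^2/4$. Together with \eqref{b} and \eqref{duG}, this proves \eqref{Hthm}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{main}}

Fix $g\in L^2(\mu)$, $\tau\in[0,1]$ and a character $\chi(z)={\rm e}^{i\xi\cdot z}$ of $\T^3$. Define
\[
I_\ell(G)=\int G(x,z)\,g\big(P_z^{\ell,\tau}x\big)\,\chi(A^\ell z)\,\dd\mu(x)\,\dd z .
\]
For $\ell\ge1$, substitute $(B_{\sigma,z}x,z+\sigma s)$ for $(x,z)$. By \eqref{B} the integrand becomes $G_\sigma(x,z)\,g(P^{\ell-1,\tau}_{Az}x)\,\chi(A^\ell z)$, with $\omega=\kappa^\ell\,\xi\cdot s$ in \eqref{plus}. Averaging over $\sigma$ and taking $Az$ as the new variable gives
\[
I_\ell(G)=I_{\ell-1}(G^+).
\]
Start from a centered $G^{(0)}\in C_b^1$ and apply this identity for $\ell=k,\dots,1$. We obtain centered functions $G^{(1)},\dots,G^{(k)}$, each related to its predecessor by \eqref{Hthm}, such that $|I_k(G^{(0)})|\le\|G^{(k)}\|\,\|g\|$.

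Under \eqref{PI}, the inequalities \eqref{gap} and \eqref{Hthm} show that each step divides $\mathcal N$ by at least $1+c\eps^2m/n$. Therefore
\begin{equation}\label{expk}
|I_k(G^{(0)})|\le{\rm e}^{-c\eps^2mk/n}\,\mathcal N(G^{(0)})^{1/2}\,\|g\| .
\end{equation}
In general, summing \eqref{Hthm} shows that $[G^{(j)}]^2\le Cn\,\mathcal N(G^{(0)})/(\eps^2k)$ for some $1\le j\le k$. Since $\|G^{(k)}\|\le\|G^{(j)}\|$, inequality \eqref{weak} gives
\begin{equation}\label{slowk}
|I_k(G^{(0)})|\le\Big(C_{\mathcal D}\sqrt{\frac{Cn\,\mathcal N(G^{(0)})}{\eps^2k}}
+2\mu(\Gamma\setminus\mathcal D)^{1/2}\sup|G^{(0)}|\Big)\|g\| .
\end{equation}
Letting first $k\to\infty$ and then $\mathcal D\uparrow\Gamma$, we see that $I_k(G^{(0)})\to0$.

\emph{Ergodicity.} The return map of \eqref{HDD} to $\tau=0$ is $F(x,z)=(\Phi_{z_0}x,Az)$. For $\tau=0$, the quantity $I_k(G)$ is the integral of $G\cdot(g\chi)\circ F^k$. The products $g\chi$ span a dense subspace of $L^2(\dd\mu\,\dd z)$. The centered functions in $C^1_b$ are dense in the orthogonal complement of $L^2(\dd z)$. On $L^2(\dd z)$ the map $F$ acts as $A$, which is mixing. Hence $F$ is mixing, and its suspension \eqref{HDD} is ergodic. The statement on time averages is Birkhoff's theorem.

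\emph{Correlations.} By density we may assume that $f$ has mean zero and is smooth and bounded with bounded gradient. Condition on the initial value $\tau_0$ of $\tau$. Then $x(0)=\Phi^{\tau_0}_{z_0}y$, where $(y,z)$ has law $\dd\mu\,\dd z$. Writing $\tau_0+\Omega t=k+\tau$ with $k$ an integer and $0\le\tau<1$, we have $x(t)=P^{k,\tau}_zy$. The conditional covariance is therefore $I_k(G^{(0)})$, with $\chi=1$ and
\[
G^{(0)}(y,z)=f(\Phi^{\tau_0}_{z_0}y).
\]
This function is centered. It satisfies $\partial_uG^{(0)}=W_0G^{(0)}$, where the field $W_0=(D\Phi^{\tau_0}_{\zeta})^{-1}\partial_\zeta\Phi^{\tau_0}_{\zeta}$, taken at $\zeta=z_0$, preserves $\mu$ and is bounded by $C$. By \eqref{XT}, $\mathcal N(G^{(0)})\le C\|f\|^2$. The bounds \eqref{expk} and \eqref{slowk} are thus uniform in $\tau_0$ and $\tau$, and $k\ge\Omega t-1$. Subtracting the mean of $g$ and averaging over $\tau_0$ completes the proof of (a) and (b).

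\emph{The converse.} The speed $|\dot x|$ is bounded by some $v_*<\infty$. By invariance of $\nu$, for real $f\in C_c^\infty$,
\[
2\big(\Var f-\Cov_t(f,f)\big)=\int|f(x(t))-f(x(0))|^2\,\dd\nu\le t^2v_*^2\,\|\nabla f\|^2 .
\]
Choosing $t$ with $C{\rm e}^{-\gamma t}\le1/2$ gives a Poincar\'e inequality. This proves (c).\qed

The time scale $n/\Omega$ in \eqref{rate} cannot be shortened. Take $X_0=0$, and let $f=\pm1$ according as $q_1$ lies above or below its median. Each $z_i$ is uniformly distributed, so each pulse moves $q_1$ with probability at most $1/n$. Hence $\Cov_t(f,f)\ge1-2(\Omega t+2)/n$.

\subsection{Step 3: Changing coordinates and recovering every target}

Under a diffeomorphism $x=\Psi(y)$ of $\R^{2n}$, which need not be canonical, the target becomes ${\rm e}^{-\Theta_\Psi}$ with
\begin{equation}
\Theta_\Psi=\Theta\circ\Psi-\ln|\det D\Psi| .
\end{equation}
If the derivatives of $\Theta_\Psi$ of orders one to three are bounded, a further dilation of $y$ gives \eqref{hyp}. We can then run \eqref{HDD} in the variable $y$ and read off $x=\Psi(y)$. Johnson and Geyer used radial changes of variables in a similar way for Metropolis algorithms~\cite{JG}.

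We will use two known criteria for \eqref{PI}. First, a smooth probability density ${\rm e}^{-\Theta}$ on a Euclidean space satisfies a Poincar\'e inequality if
\begin{equation}\label{crit}
\liminf_{|y|\to\infty}\ \frac{y}{|y|}\cdot\nabla\Theta(y)>0
\end{equation}
\cite{BBCG}. Second, a product of measures satisfying \eqref{PI} with constant $m$ satisfies it with the same constant~\cite[Ch.~4]{BGL}.

\begin{theorem}\label{all}
Let $\rt$ be any smooth positive probability density on $\Gamma$.

(a) There is a radial diffeomorphism $\Psi$, built only from upper bounds for the derivatives of $\Theta$ on balls, for which $\Theta_\Psi$ satisfies \eqref{hyp}. In these coordinates HDD is complete and ergodic, and it generates $\rt$.

(b) There is a diffeomorphism $\Psi$ for which $\Theta_\Psi$ satisfies \eqref{hyp} and also \eqref{PI} with an absolute constant $m$. In these coordinates HDD with $\eps=1$ and $\Omega=Kn$ obeys \eqref{rate} and \eqref{mse}, with $\gamma$ independent of $\rt$ and $n$.
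\end{theorem}

\begin{proof}
(a) In this part constants may depend on $n$ and on the choices made. Let $\Xi(R)\ge1$ be a nondecreasing bound for $|D^k\Theta|$, $k=1,2,3$, on $|x|\le R$. Choose a smooth nonincreasing function $w>0$ on $[0,\infty)$, constant near $0$ and with bounded derivatives, such that
\[
w(R)\le\frac1{(R+1)\,\Xi(R+1)} .
\]
A mollified step function will do. Let $\varrho(t)$ solve $\varrho'=w(\varrho)$ with $\varrho(0)=0$. It is an increasing diffeomorphism of $[0,\infty)$, linear near $0$. Hence $\Psi(y)=\varrho(|y|)\,y/|y|$ is a diffeomorphism.

By compactness it suffices to bound derivatives where $\varrho=\varrho(t)\ge1$, with $t=|y|$. There
\[
t=\int_0^\varrho\frac{\dd R}{w(R)}\ge\frac1{w(\varrho-1)}\ge\varrho\,\Xi(\varrho),\qquad
|\varrho^{(k)}|\le Cw(\varrho)\le\frac{C}{\Xi(\varrho)}\quad(k=1,2,3).
\]
The $k$th derivative of $y/|y|$ is $O(t^{-k})$, so $|D^k\Psi|\le C/\Xi(\varrho)$ for $k=1,2,3$. By the chain rule, the first three derivatives of $\Theta\circ\Psi$ are bounded. The same holds for
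\[
\ln\det D\Psi=\ln w(\varrho)+(2n-1)(\ln\varrho-\ln t),
\]
because $\frac{\dd}{\dd t}\ln w(\varrho)=w'(\varrho)$ and $t,\varrho\ge1$. After a dilation, Theorem~\ref{main}(a) applies.

(b) By the theorem of Greene and Shiohama~\cite{GS}, two smooth positive volume forms with the same finite total volume on a connected oriented noncompact manifold are related by a diffeomorphism. We may therefore choose $\Psi$ so that $\Theta_\Psi(y)=\sum_j2\ln\big(2\cosh(y_j/2)\big)$, which describes a product of logistic distributions. This function satisfies \eqref{hyp}, and each factor satisfies \eqref{crit}. Theorem~\ref{main}(b) applies. Variances and covariances do not depend on the coordinates.
\end{proof}

The map in (b) is an existence result, and computing it may be as hard as sampling the target. The map in (a) and those of the next section require no integration of $\rt$.

The Hamiltonian motion can be retained on any prescribed compact subset of $\Gamma$. Let $\vartheta\in C_c^\infty(\Gamma)$ equal $1$ near that set, and put
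\[
X_0=\rt^{-1}\big(-\partial_p(\vartheta\rt),\ \partial_q(\vartheta\rt)\big).
\]
This field preserves $\mu$ and equals $(\partial_p\Theta,-\partial_q\Theta)$ on the set. It has compact support, so it satisfies \eqref{drift} in the variable $y$ after a change of the unit of time. With $\Omega$ and $N$ fixed and $\eps$ small, HDD is then an arbitrarily small perturbation of Hamilton's equations on that set. It is nevertheless ergodic for every $\eps\in(0,1]$, in contrast with the weakly coupled thermostats of~\cite{LLM,Butler}.

\section{Oscillators}

We now give explicit coordinates for the usual test systems. Let $\Theta=\beta H$ up to a constant, with $H=|p|^2/2+U(q)$. Suppose that $U=\sum_{i\le d}U_i$ is a polynomial of degree $d\ge2$, with $U_i$ homogeneous of degree $i$ and $U_d>0$ away from the origin. With $\langle y\rangle=(1+|y|^2)^{1/2}$, set
\begin{equation}\label{poly}
q=\Psi_d(y)=\langle y\rangle^{1/d-1}\,y,\qquad y\in\R^n .
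\end{equation}
This is a diffeomorphism with Jacobian $\langle y\rangle^{n(1/d-1)-2}(1+|y|^2/d)$. The configurational part of $\Theta_\Psi$ is
\[
\beta\sum_{i\le d}U_i(y)\,\langle y\rangle^{i/d-i}+\Big(n+2-\frac nd\Big)\ln\langle y\rangle-\ln\Big(1+\frac{|y|^2}{d}\Big).
\]
Its derivatives of order $k\ge1$ are $O(\langle y\rangle^{1-k})$. Its radial derivative tends to $\beta U_d(y/|y|)$, uniformly in the direction, so \eqref{crit} holds. We treat each momentum in the same way, using the one-dimensional map $\Psi_2$. After a dilation, \eqref{hyp} and \eqref{PI} both hold.

Consequently HDD relaxes exponentially to the canonical ensemble of every such Hamiltonian, at every temperature and for every $\eps\in(0,1]$. This covers the harmonic oscillator $U=2q^2$ simulated in~\cite{BT}. It also covers the quartic potential $q^4/4$ and the double well $q^4/4-q^2/2$ simulated in~\cite{TBS}, and the isotropic oscillators with $n\ge2$, for which CDD fails.

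For a many-body example, take the Fermi--Pasta--Ulam chain $U=\sum_{i=1}^nU_*(q_i-q_{i-1})$, with $q_0=0$ and $U_*$ a confining polynomial. Its canonical measure is a product in the momenta and the bond lengths. Apply the one-dimensional form of \eqref{poly} to each of these variables. The dilation and the constant $m$ are then independent of $n$. With $X_0=0$ and $\Omega=Kn$, so is the rate $\gamma$.

Heavy tails can be handled too. For the Tsallis-type target $\rt\propto(1+|x|^2)^{-\alpha}$ with $\alpha>n$, take $\Psi(y)=y\sinh|y|/|y|$. Up to a constant,
\[
\Theta_\Psi=(2\alpha-1)\ln\cosh|y|-(2n-1)\ln\frac{\sinh|y|}{|y|} .
\]
This function is smooth with bounded derivatives, and its radial derivative tends to $2(\alpha-n)>0$. The relaxation is again exponential.

\section{Conclusions}

DD and CDD make any target invariant and leave ergodicity as a hypothesis. We have shown that a smooth deterministic flow with four additional variables generates every smooth positive target without that hypothesis. Under \eqref{hyp}, it relaxes exponentially exactly when the overdamped Langevin diffusion does, and then $O(n/(\eps^2m))$ pulses suffice to reduce correlations by a fixed factor.

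The result has some limits. The bath drives the system without feedback, and no contact structure or time-reversal symmetry is claimed. Since $\tau$ is periodic, the full flow is ergodic but not mixing; mixing holds for physical observables and for the return map. The constant $m$ refers to coordinates in which \eqref{hyp} holds, and it is small for metastable targets. We have not evaluated the absolute constants $K$, $C$ and $c$. All statements concern the exact flow, and we have performed no simulations.

It remains open whether a bound like \eqref{rate} can hold for a contact Hamiltonian flow with a single thermostat variable and a general target.

\end{document}
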